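\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gate}{gate}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\vcd}{VC-dim}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}

\title[Partial cubes of arbitrary VC-dimension]{Partial cubes of arbitrary VC-dimension:\\ gated hulls of cycles and sample compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chepoi, Knauer, and Philibert characterized the partial cubes of VC-dimension at most $2$, completed them to ample partial cubes, and deduced that they satisfy the sample compression conjecture. We extend two parts of this work to all dimensions. First, the VC-dimension of any partial cube other than a tree is attained on the gated hull of a single isometric cycle. In dimension $2$ this proves their conjecture and completes their characterization theorem: a partial cube has a two-dimensional ample completion if and only if the gated hulls of its isometric cycles are disks or full subdivisions. Second, every partial cube of VC-dimension $d$ has a labeled sample compression scheme, without side information, which keeps $O(d(1+\log^*(m/d)))$ examples of a sample of size $m$. Thus the sample compression conjecture holds for all partial cubes up to an iterated logarithm.
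\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of subsets of a finite set $U$ \emph{shatters} $X\subseteq U$ if its members cut out all subsets of $X$. The largest size of a shattered set is the \emph{VC-dimension} of the family. A set family also induces a subgraph of the hypercube on $U$, its \emph{1-inclusion graph}, and it is called a \emph{partial cube} when this subgraph is isometric. Ample families and the tope graphs of oriented matroids (OMs) and of complexes of oriented matroids (COMs) \cite{BaChKn} are partial cubes. In these classes the VC-dimension can be read off locally, from the largest cube or from the face of largest rank. General partial cubes have no such faces, and much less is known about them.

The best known problem about the VC-dimension is the \emph{sample compression conjecture} \cite{LiWa,FlWa}. It asserts that every sample from a family of VC-dimension $d$ can be reconstructed from $O(d)$ of its examples. Schemes of size $d$ exist for ample families \cite{MoWa} and for COMs \cite{ChKnPh3}. For arbitrary families, Moran and Yehudayoff \cite{MoYe} obtained the bound $2^{O(d)}$ and Cai et al.\ \cite{Cai} the bound $O(d^2\log^2d)$; later preprints, surveyed in \cite{ZhRoLi}, reach $O(d^2)$. If the dependence on $d$ is required to be linear, the best worst-case bound we know of is $O(d\log(2+\log(|U|/d)))$, due to Zhou, Rong, and Lin \cite{ZhRoLi}. Another approach is to complete the family to an ample one, but this may increase the VC-dimension exponentially \cite{Chase}.

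Chepoi, Knauer, and Philibert \cite{ChKnPh} studied the \emph{two-dimensional} partial cubes, those of VC-dimension at most $2$. They proved that each of them has a two-dimensional ample completion, and hence a compression scheme of size $2$. Their results are collected in a theorem \cite[Section 8]{ChKnPh} with six equivalent conditions and a seventh, necessary one: every isometric cycle has as gated hull a \emph{disk} (the region graph of a pseudoline arrangement) or a \emph{full subdivision} (a complete graph with each edge subdivided once). They conjectured that this condition is also sufficient, and they asked which of their results survive in higher dimensions. The completion theorem itself does not: some partial cubes of VC-dimension $3$ have no ample completion of VC-dimension $3$ \cite{ChKnPh2}.

In this paper we prove two results valid for all partial cubes. The first (Theorem~\ref{thm:cycle}) says that every shattered set with at least two elements is shattered by the gated hull of one isometric cycle, and that the convex hull of this cycle can be taken to be an OM. The case of shattered triples settles the conjecture of \cite{ChKnPh}. The second (Theorem~\ref{thm:compression}) is a labeled compression scheme which keeps $O(d(1+\log^*(m/d)))$ examples of a sample of size $m$, whatever the size of $U$. For partial cubes, this replaces the double logarithm of \cite{ZhRoLi} by an iterated logarithm, and it is below the quadratic bound unless $m$ exceeds a tower of twos of height $\Omega(d)$. It falls short of the conjectured bound $O(d)$, which we were unable to prove. Theorem~\ref{thm:characterization} states the resulting characterization.

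\section{Preliminaries}

\subsection{Set families and partial cubes}
All sets are finite, all families are nonempty, and logarithms are binary. We identify a family $\cG\subseteq 2^U$ with its 1-inclusion graph. The \emph{trace} of $\cG$ on $X\subseteq U$ is $\cG|_X=\{A\cap X: A\in\cG\}$. For $A\in\cG$, let $N(A)$ be the set of all $x\in U$ with $A\triangle\{x\}\in\cG$, so that $|N(A)|$ is the degree of $A$. We use two classical bounds.

\begin{lemma}\label{lem:classical}
Let $\cG\subseteq 2^U$ have VC-dimension at most $d$, where $d\ge1$.
\begin{itemize}
\item[(i)] \cite{Sauer,Shelah} If $k\ge\max\{d,|U|\}$, then $|\cG|\le (ek/d)^d$.
\item[(ii)] \cite{HaLiWa} The 1-inclusion graph of $\cG$ has at most $d|\cG|$ edges.
\end{itemize}
\end{lemma}

A family $G\subseteq 2^U$ is a \emph{partial cube} if any two members $u,v$ are joined in $G$ by a path of length $|u\triangle v|$. Projecting such paths shows that traces of partial cubes are partial cubes. We also regard vertices as $0/1$-vectors indexed by $U$. For a subgraph $H$ of $G$, let $U(H)$ be the set of elements which are not constant on $H$. Each $e\in U(G)$ splits $G$ into two \emph{sides}.

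A subgraph is \emph{convex} if it contains all shortest paths between its vertices. The convex subgraphs of $G$ are its nonempty intersections with subcubes, see \cite[Subsection 2.2]{ChKnPh}. Thus the convex hull $\conv(H)$ consists of the vertices of $G$ which agree with $H$ outside $U(H)$. In particular, if $H\subseteq K$ are convex and $U(H)=U(K)$, then $H=K$. A partial cube $G$ is \emph{antipodal} if $v\triangle U(G)\in G$ for all $v\in G$.

\subsection{Gated subgraphs}
A subgraph $K$ of $G$ is \emph{gated} if every $v\in G$ has a \emph{gate} $\pi_K(v)\in K$ which lies on a shortest path from $v$ to each vertex of $K$. Gated subgraphs are convex, and their nonempty intersections are gated \cite{DrSch}. So every subgraph $H$ lies in a smallest gated subgraph, its \emph{gated hull} $\gate(H)$. Two subgraphs $H,H'$ are \emph{parallel} if $U(H)=U(H')$ and they have the same trace on this set. The following facts are standard; (ii) goes back to \cite{DrSch}.

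\begin{lemma}\label{lem:gates}
Let $K$ be a subgraph of a partial cube $G$.
\begin{itemize}
\item[(i)] $K$ is gated if and only if $K|_{U(K)}=G|_{U(K)}$, and then $\pi_K(v)$ agrees with $v$ on $U(K)$. Hence a gated $K$ shatters all subsets of $U(K)$ shattered by $G$, and gated subgraphs $K,K'$ with $U(K)=U(K')$ are parallel.
\item[(ii)] If $K$ and $K'$ are gated, then $\pi_K(K')$ is gated and $U(\pi_K(K'))=U(K)\cap U(K')$.
\item[(iii)] If $K$ is gated and meets a convex subgraph $H$, then $K\cap H$ is gated in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A vertex $v'\in K$ lies between $v$ and $w$ exactly when it agrees with $v$ wherever $v$ and $w$ agree. This holds for all $w\in K$ if and only if $v'$ agrees with $v$ on $U(K)$.

(ii) Let $Z=U(K)\cap U(K')$. For $v\in G$, the vertex $\pi_K(\pi_{K'}(v))$ agrees with $v$ on $Z$, and outside $Z$ it does not depend on $v$. Now apply (i).

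(iii) The gate of $v\in H$ lies between $v$ and a vertex of $K\cap H$, so it belongs to $H$.
\end{proof}

\subsection{Sample compression schemes}
A \emph{sample} of $G\subseteq 2^U$ is a pair $(S,\sigma)$ with $S\subseteq U$ and $\sigma\in G|_S$. Its \emph{size} is $|S|$, and $x\in S$ has \emph{label} $1$ if $x\in\sigma$ and label $0$ otherwise. A \emph{labeled sample compression scheme} consists of a compressor, which selects for each sample a set $R\subseteq S$ of examples to keep, and a reconstructor $\beta$ with values in $2^U$, such that $\beta(R,\sigma\cap R)\cap S=\sigma$. The reconstructor receives nothing but $(R,\sigma\cap R)$, and its output need not belong to $G$.

Throughout, $b_1=1$ and $b_{j+1}=2^{b_j}$, and $\log^*x$ is the least $i\ge0$ with $b_{i+1}\ge x$. We write
\[
L(m,d)=\max\{1,\log^*(m/d)\}.
\]

\section{Gated hulls of isometric cycles}

This section is devoted to the following result.

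\begin{theorem}\label{thm:cycle}
Let $G$ be a partial cube which shatters a set $X$ with $|X|\ge2$. Then $G$ has an isometric cycle $C$ such that $\gate(C)$ shatters $X$. Moreover, $C$ can be chosen so that $\conv(C)$ is the tope graph of an OM.
\end{theorem}

For COMs, it is known that the VC-dimension is attained on an antipodal subgraph \cite[Section 7]{ChKnPh}. In general, gated hulls cannot be replaced by convex hulls, see \cite[Section 8]{ChKnPh}.

\subsection{Cores}
An \emph{$X$-core} of $G$ is an inclusion-minimal convex subgraph shattering $X$. A \emph{core} is an $X$-core for some $X$; for instance, the vertices are the $\varnothing$-cores. The cores of a convex subgraph $H$ are the cores of $G$ contained in $H$.

\begin{lemma}\label{lem:parallel}
Any two gated $X$-cores $H,H'$ are parallel.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gates}(i),(ii), $\pi_H(H')$ is a gated subgraph which shatters $X$, so it equals $H$. Thus $U(H)\subseteq U(H')$, and equality follows by symmetry.
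\end{proof}

Call a partial cube $G$ \emph{irreducible} if $G$ is a core of itself and no core $H\neq G$ has $\gate(H)=G$.

\begin{proposition}\label{prop:irreducible}
If $G$ is irreducible, then all cores of $G$ are gated and $G$ is antipodal.
\end{proposition}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial. Assume $U=U(G)$, and call $X$ a \emph{basis} if $G$ is an $X$-core. Bases exist and are nonempty. We first show that they have an exchange property like that of matroid bases.

\begin{claim}\label{cl:exchange}
Let $X$ be a basis, $g\in X$, and $Y=X\setminus\{g\}$. Then $G$ has exactly two $Y$-cores $H,H'$. They are gated and parallel, $g\notin U(H)$, and $Y\cup\{h\}$ is a basis for every $h\notin U(H)$.
\end{claim}

\begin{proof}
Both sides of $g$ shatter $Y$, so each contains a $Y$-core, and $G$ is not a $Y$-core. Hence the gated hull of any $Y$-core is different from $G$ and does not shatter $X$. By Lemma~\ref{lem:gates}(i), $g$ is constant on it.

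Let $H,H'$ be arbitrary $Y$-cores on opposite sides of $g$, with gated hulls $K,K'$. Put $Z=U(K)\cap U(K')\supseteq Y$. By Lemma~\ref{lem:gates}, $K_1=\pi_K(K')$ and $K_1'=\pi_{K'}(K)$ are parallel gated subgraphs with $U(K_1)=Z$. They shatter $Y$ and lie on opposite sides of $g$. Choose a $Y$-core $H_1\subseteq K_1$, and let $H_1'\subseteq K_1'$ have the same trace on $Z$ as $H_1$. Then $H_1\cup H_1'$ shatters $X$, so its convex hull is $G$. In other words,
\begin{equation}\label{eq:nonconstant}
\text{no element of $U$ is constant on $H_1\cup H_1'$.}
\end{equation}
An element of $U(K)\setminus U(K')$ would have the same constant value on $K'$ and on $\pi_K(K')$, against \eqref{eq:nonconstant}. By symmetry, $U(K)=U(K')=Z$. An element of $Z\setminus U(H_1)$ would also violate \eqref{eq:nonconstant}, whence $H_1=K$. Thus $K$ is a $Y$-core containing $H$, so $H=K$; likewise $H'=K'$. By \eqref{eq:nonconstant}, every element outside $Z$ has opposite values on $H$ and $H'$. Consequently each of $H,H'$ determines the other, and there is just one $Y$-core on each side of $g$.

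Let $h\notin Z$. Then $H\cup H'$ shatters $Y\cup\{h\}$. Any convex subgraph shattering this set contains a $Y$-core on each side of $h$. Hence it contains $H\cup H'$ and equals $G$.
\end{proof}

\begin{claim}\label{cl:copy}
Every gated subgraph $K\ne G$ is parallel to some gated subgraph $K'\neq K$.
\end{claim}

\begin{proof}
Choose a basis $X$ minimizing $|X\setminus U(K)|$. Since $K$ does not shatter $X$, Lemma~\ref{lem:gates}(i) gives an element $g\in X\setminus U(K)$. Let $H,H'$ be as in Claim~\ref{cl:exchange}. If some $h\in U(K)$ were outside $U(H)$, then exchanging $g$ for $h$ would give a better basis. Hence $U(K)\subseteq U(H)=U(H')$. By Lemma~\ref{lem:gates}, both $\pi_H(K)$ and $\pi_{H'}(K)$ are gated and parallel to $K$. They lie on opposite sides of $g$, so one of them differs from $K$.
\end{proof}

\begin{claim}\label{cl:gated}
All cores of $G$ are gated.
\end{claim}

\begin{proof}
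Suppose not. Among the non-gated cores choose $H$ so that $K=\gate(H)$ has $|U(K)|$ as large as possible, and let $H$ be a $J$-core. Since $H\ne G$, irreducibility gives $K\ne G$. Take $K'$ from Claim~\ref{cl:copy} and an element $g\notin U(K)$ with opposite values on $K$ and $K'$. Let $H'\subseteq K'$ have the same trace on $U(K)$ as $H$. Then $\conv(H\cup H')$ shatters $J\cup\{g\}$, so it contains a $(J\cup\{g\})$-core $M$.

The set $D=U(K)\setminus U(H)$ is nonempty because $H\ne K$. Its elements are constant on $\conv(H\cup H')$, and therefore $\pi_K(M)\subseteq H$. As $\pi_K(M)$ shatters $J$, its convex hull is $H$. The gated subgraph $\pi_K(\gate(M))$ contains $\pi_K(M)$, hence $H$, hence $K$. By Lemma~\ref{lem:gates}(ii),
\[
U(K)\cup\{g\}\subseteq U(\gate(M)).
\]
Since $D$ is contained in $U(\gate(M))$ and is disjoint from $U(M)$, the core $M$ is not gated. This contradicts the choice of $H$.
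\end{proof}

It remains to show that $G$ is antipodal. Let $v\in G$, and let $H$ be inclusion-maximal among the cores different from $G$ which contain $v$; say $H$ is a $J$-core. All cores of $H$ are gated by Claim~\ref{cl:gated}, so $H$ is irreducible. By induction, $v\triangle U(H)\in H$.

For a subgraph $H'$ parallel to $H$, let $\sep(H')$ be the set of elements outside $U(H)$ on which $H$ and $H'$ differ; this set determines $H'$. By Claim~\ref{cl:copy} we can choose $H'$ with $\sep(H')$ nonempty and inclusion-minimal. Then $H$ and $H'$ are the only subgraphs of $\conv(H\cup H')$ parallel to $H$. Pick $h\in\sep(H')$ and a $(J\cup\{h\})$-core $M\subseteq\conv(H\cup H')$. On each side of $h$, $M$ contains a $J$-core. By Claim~\ref{cl:gated} and Lemma~\ref{lem:parallel} these two cores are parallel to $H$, so they are $H$ and $H'$. The maximality of $H$ now gives $M=G$, whence $\sep(H')=U\setminus U(H)$. The copy of $v\triangle U(H)$ in $H'$ is therefore $v\triangle U$.
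\end{proof}

\subsection{Proof of Theorem~\ref{thm:cycle}}
Let $H$ be an $X$-core of $G$. Choose a core $A\subseteq H$ which is inclusion-minimal subject to $H\subseteq\gate(A)$. We assert that $A$ is irreducible. Otherwise $A$ has a core $A'\ne A$ whose gated hull in $A$ is $A$. By Lemma~\ref{lem:gates}(iii), $\gate(A')\cap A$ is gated in $A$, so $A\subseteq\gate(A')$. Then $H\subseteq\gate(A')$, contrary to the choice of $A$.

By Proposition~\ref{prop:irreducible}, $A$ is antipodal. Vertices and edges are gated and do not shatter $X$, so $n=|U(A)|\ge2$. Take a shortest path of $A$ from a vertex $v$ to $v\triangle U(A)$, which flips the elements $x_1,\ldots,x_n$ in this order. The antipodes of its vertices form a path back to $v$ which flips $x_1,\ldots,x_n$ in the same order. The union of the two paths is an isometric cycle $C$ with $\conv(C)=A$. Hence $\gate(C)=\gate(A)$ contains $H$ and shatters $X$.

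For the last assertion we use a theorem of Knauer and Marc \cite{KnMa}: an antipodal partial cube is the tope graph of an OM if and only if all its antipodal convex subgraphs are gated. Let $B$ be such a subgraph of $A$, and let $J$ be a largest set shattered by $B$. If one side of an element $e\in U(B)$ in $B$ shattered $J$, then by antipodality so would the other side, and $B$ would shatter $J\cup\{e\}$. Thus $B$ is a $J$-core, and it is gated in $A$ by Proposition~\ref{prop:irreducible}. \qed

\section{Vertices of small degree}

A vertex of a partial cube may have arbitrarily large degree, even in dimension $1$. Here we show that every vertex is close to the coordinatewise majority of three vertices of small degree. Isometry is not needed in this section.

\begin{proposition}\label{prop:three}
Let $\cG\subseteq 2^S$ have VC-dimension at most $d$, where $d\ge1$, let $|S|=m$, and let $\sigma\in\cG$. There exist $B_1,B_2,B_3\in\cG$, each of degree less than $18d\,L(m,d)$, such that at most $867d$ elements belong to two or more of the sets $B_i\triangle\sigma$.
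\end{proposition}

Taking symmetric differences with $\sigma$ changes neither the graph nor the VC-dimension, so we assume $\sigma=\varnothing$. Put $k_j=d\cdot16^{b_j}=d\,b_{j+1}^4$, and let $L$ be the least $j\ge1$ with $k_j\ge m$. Then $L\le L(m,d)$. Let $\cA$ be the set of members of $\cG$ of degree less than $18dL$.

\subsection{A random descent}
The next lemma finds a member of $\cA$ which has a small intersection with each set of a prescribed chain.

\begin{lemma}\label{lem:walk}
Let $\varnothing=W_0\subseteq W_1\subseteq\dots\subseteq W_L=S$ with $|W_j|\le k_j$ for $1\le j\le L$. Then there is a random $A\in\cA$ such that $\EE|A\cap W_j|\le16\,b_jd$ for $1\le j\le L$. In particular, $\cA$ is nonempty.
\end{lemma}

\begin{proof}
Let $\cG_j=\cG|_{W_j}$. By Lemma~\ref{lem:classical}(ii), every nonempty subfamily of $\cG_j$ has a vertex of degree at most $2d$. Removing such vertices one after another gives a linear order $\prec_j$ on $\cG_j$ in which each vertex has at most $2d$ later neighbors.

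The elements of $W_j\setminus W_{j-1}$ are said to have \emph{level} $j$. An element $x$ of level $j$ is \emph{descending} at $A\in\cG$ if $x\in N(A)$ and
\[
(A\triangle\{x\})\cap W_j\prec_j A\cap W_j.
\]
On each level, at most $2d$ elements of $N(A)$ are not descending.

Start a walk at $\varnothing$. If at the current vertex some level has at least $16d$ descending elements, take the first such level and flip one of its descending elements, chosen uniformly at random. Otherwise stop. Each step decreases the tuple $(A\cap W_1,\ldots,A\cap W_L)$ lexicographically, so the walk stops. Its last vertex $A$ has fewer than $16d+2d$ edges on each level, so $A\in\cA$.

Call the sequence of elements of $W_j$ flipped by the walk its \emph{$j$-history}, and let $t_j$ be the length of this sequence; thus $t_0=0$. Since $|A\cap W_j|\le t_j$, it suffices to bound $\EE t_j$. Put $\lambda_j=\max\{1,j-1\}$.

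\begin{claim}\label{cl:history}
For $0\le s\le t$ we have $\Pr(t_j=t,\ t_{j-1}=s)\le|\cG_j|\,4^{-t}\lambda_j^s$.
\end{claim}

\begin{proof}
The level of a step is determined by the past of the walk. Given the past, any prescribed element is flipped with probability at most $1/(16d)$. So each sequence of length $t$ is the $j$-history with probability at most $(16d)^{-t}$.

Now we count the possible $j$-histories with $t$ terms, of which $s$ have level less than $j$. There are at most $|\cG_j|$ choices for the final trace on $W_j$, and at most $\binom ts\lambda_j^s\le2^t\lambda_j^s$ choices for the sequence of levels. Given these, we recover the history backwards, keeping track of the trace on $W_j$; steps of level greater than $j$ do not change this trace. For a step of level $i\le j$, the trace on $W_i$ before the step is a $\prec_i$-later neighbor of the trace on $W_i$ after it. This leaves at most $2d$ choices for the flipped element. Altogether there are at most $|\cG_j|\,2^t\lambda_j^s(2d)^t$ histories, and the claim follows.
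\end{proof}

By Claim~\ref{cl:history},
\[
\EE\big[2^{t_j}\lambda_j^{-t_{j-1}}\big]\le|\cG_j|\sum_{t\ge0}(t+1)2^{-t}=4|\cG_j|.
\]
Lemma~\ref{lem:classical}(i) gives $\log(4|\cG_j|)\le2+(4b_j+2)d\le8b_jd$. By Jensen's inequality,
\[
\EE t_j\le8b_jd+\log\lambda_j\cdot\EE t_{j-1}.
\]
Hence $\EE t_1\le8d$. For $j\ge2$, put $b=b_{j-1}$. Then $\lambda_j\le b$, and $2b\log b\le2^b=b_j$ because $b\in\{1,2,4\}$ or $b\ge16$. By induction,
\[
\EE t_j\le8b_jd+16bd\log b\le16b_jd.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}
Let $p\in[0,1]^S$ be the point of least Euclidean norm in the convex hull of the indicator vectors of the members of $\cA$, and put $Q=\|p\|^2$. The first-order optimality condition reads
\begin{equation}\label{eq:norm}
\sum_{x\in A}p_x\ge Q\qquad\text{for all }A\in\cA.
\end{equation}
Order $S$ by nonincreasing values of $p$, and let $W_j$ consist of the first $\min\{k_j,m\}$ elements. An element $x$ of level $j\ge2$ is preceded by at least $k_{j-1}=d\,b_j^4$ elements, so $p_x\le\sqrt{Q/d}\,/\,b_j^2$. On level $1$ we use $p_x\le1$. Averaging \eqref{eq:norm} over the random set of Lemma~\ref{lem:walk} yields
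\[
Q\le16d+\sum_{j=2}^L16\,b_jd\cdot\frac{\sqrt{Q/d}}{b_j^2}\le16d+16\sqrt{Qd},
\]
since $\sum_{j\ge2}1/b_j<1$. Therefore $\sqrt{Q/d}\le8+\sqrt{80}<17$, and $Q<289d$.

By its definition, $p$ is the vector of marginals of a probability distribution on $\cA$. If $B_1,B_2,B_3$ are drawn independently from this distribution, then
\[
\EE\big(|B_1\cap B_2|+|B_1\cap B_3|+|B_2\cap B_3|\big)=3Q<867d.
\]
Any outcome for which this sum is at most its mean is as required. \qed

\section{Sample compression}

We now turn Proposition~\ref{prop:three} into a compression scheme.

\begin{theorem}\label{thm:compression}
Every partial cube $G\subseteq2^U$ of VC-dimension at most $d$, where $d\ge1$, has a labeled sample compression scheme which keeps at most
\[
20\,\big(54\,L(m,d)+867\big)\,d=O\big(d\,(1+\log^*(m/d))\big)
\]
examples of each sample of size $m$.
\end{theorem}

\subsection{A scheme with side information}
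As in \cite{MoYe,Cai}, we reconstruct by a majority vote, but three voters will suffice. Isometry enters through the fact, used in the theory of teaching \cite{DoFaSiZi}, that a vertex of a partial cube is determined by its values on the elements labeling its edges.

\begin{lemma}\label{lem:side}
Let $(S,\sigma)$ be a sample of $G$ of size $m\ge1$. There are a nonempty $T\subseteq S$ with $|T|\le(54L(m,d)+867)d$ and sets $w_1,w_2,w_3\in G|_T$ with the following property. Whenever $c_1,c_2,c_3\in G$ satisfy $c_i\cap T=w_i$, their coordinatewise majority agrees with $\sigma$ on $S\setminus T$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:three} to the partial cube $G|_S$ and its vertex $\sigma$. Let $T$ consist of $N(B_1)\cup N(B_2)\cup N(B_3)$, computed in $G|_S$, and of the elements lying in two or more of the sets $B_i\triangle\sigma$. If this set is empty, add one element of $S$. Put $w_i=B_i\cap T$.

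Let $c_i\cap T=w_i$. If $c_i\cap S\ne B_i$, then the first edge of a shortest path from $B_i$ to $c_i\cap S$ in $G|_S$ flips an element of $N(B_i)\subseteq T$ on which $B_i$ and $c_i$ differ. This is impossible, so $c_i\cap S=B_i$. At each element of $S\setminus T$, at least two of the $B_i$ agree with $\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compression}}
It remains to convey $w_1,w_2,w_3$ by keeping further examples. Side information is removed in a similar way in \cite{ZhRoLi}, where the idea of pairing runs of equal labels is credited to Mergen. We give a direct argument for the case we need.

Fix a linear order on $U$. The \emph{word} of a labeled set is the sequence of its labels in this order. A word is \emph{alternating} if no two consecutive letters are equal. For $k\ge1$, a \emph{$k$-message} is a tuple $(I,w_0,w_1,w_2,w_3)$, where $I$ is a $k$-subset of $\{1,\ldots,10k\}$ and each $w_i$ belongs to $\{0,1\}^I$. There are
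\[
\binom{10k}{k}16^k\le(160e)^k<435^k
\]
such messages. For each of them, at least $2^{9k}-2\ge435^k$ non-alternating words of length $10k$ agree with $w_0$ on $I$. So we can greedily assign to the $k$-messages pairwise distinct non-alternating \emph{codewords} of length $10k$, each agreeing on $I$ with the component $w_0$ of its message. This assignment is fixed in advance, for every $k$.

\medskip\noindent
{\bf Compression.} If $S$ is empty, keep nothing. Otherwise take $T,w_1,w_2,w_3$ from Lemma~\ref{lem:side}, put $k=|T|$, and split the word of $S$ into maximal runs of equal labels. We distinguish two cases.

\medskip\noindent
{\bf Case 1.} There are fewer than $20k$ runs.

Keep the first element of each run. The word of the kept set is alternating.

\medskip\noindent
{\bf Case 2.} There are at least $20k$ runs.

Let $y_1<\dots<y_{20k}$ be the first elements of the first $20k$ runs. The $10k$ intervals $[y_{2i-1},y_{2i}]$ of $U$ are disjoint, so we can select $9k$ of them which avoid $T$. We keep $T$ and one endpoint of each selected interval. The set $I$ of positions which $T$ occupies in the resulting set of size $10k$ does not depend on the choice of endpoints. The two endpoints of an interval have different labels, so we can prescribe the letters outside $I$ arbitrarily. Identify $T$ with $I$, let $w_0=\sigma\cap T$, and choose the endpoints so that the word of the kept set is the codeword of $(I,w_0,w_1,w_2,w_3)$.

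\medskip\noindent
{\bf Reconstruction.} If the received word is alternating, give each $x\in U$ the label of the last received element $y\le x$, or the label $0$ if there is none. This recovers $\sigma$ in Case 1. In Case 2 the received word is a codeword, which determines $T$ and $w_1,w_2,w_3$. Choose any $c_i\in G$ with $c_i\cap T=w_i$, and output the received labels on $T$ and the majority of $c_1,c_2,c_3$ elsewhere. By Lemma~\ref{lem:side} this agrees with $\sigma$ on $S$. On all other inputs the output is arbitrary.

In both cases at most $20k$ examples are kept. \qed

\section{Characterizations of partial cubes of bounded VC-dimension}

Combining the above with \cite{ChKnPh}, we obtain the following statement. The implication (iv)$\Rightarrow$(i) is the conjecture which closes \cite[Section 8]{ChKnPh}.

\begin{theorem}\label{thm:characterization}
For a partial cube $G$ and an integer $d\ge1$, the following are equivalent:
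\begin{itemize}
\item[(i)] $\vcd(G)\le d$;
\item[(ii)] $\vcd(\gate(C))\le d$ for every isometric cycle $C$ of $G$;
\item[(iii)] $\vcd(\gate(A))\le d$ for every convex subgraph $A$ of $G$ which is the tope graph of an OM.
\end{itemize}
For $d=2$ they are also equivalent to each of the following:
\begin{itemize}
\item[(iv)] every isometric cycle of $G$ has a disk or a full subdivision as its gated hull;
\item[(v)] $G$ is contained in an ample partial cube of VC-dimension at most $2$.
\end{itemize}
If {\rm(i)--(iii)} hold, then $G$ and all its subfamilies have labeled sample compression schemes which keep $O(d\,L(m,d))$ examples of a sample of size $m$.
\end{theorem}

\begin{proof}
The VC-dimension is monotone under inclusion, so (i) implies (ii) and (iii). If $G$ shatters a set of size $d+1\ge2$, then Theorem~\ref{thm:cycle} shows that both (ii) and (iii) fail.

Let $d=2$. The implications (i)$\Leftrightarrow$(v) and (i)$\Rightarrow$(iv) are part of the theorem in \cite[Section 8]{ChKnPh}. Disks and full subdivisions have VC-dimension at most $2$ \cite[Subsections 2.3 and 4.1]{ChKnPh}, so (iv) implies (ii).

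The last assertion follows from Theorem~\ref{thm:compression}, because a scheme for $G$ is also a scheme for every subfamily of $G$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:cycle} supplies a substitute for the faces of a COM in an arbitrary partial cube: the VC-dimension is carried by the gated hulls of convex OM subgraphs. In dimension $2$ these hulls were classified in \cite{ChKnPh}, and the ample completion was built from that classification. We have no such classification for $d\ge3$, and we do not construct ample completions there.

Theorem~\ref{thm:compression} is optimal up to the factor $L(m,d)$, because $\Omega(d)$ examples are needed already for the $d$-cube \cite{FlWa}. It does not prove the sample compression conjecture for partial cubes, and for two-dimensional partial cubes and for COMs the schemes of \cite{ChKnPh,ChKnPh3} are smaller. The factor $L(m,d)$ arises at a single place: the walk of Lemma~\ref{lem:walk} may stop at a vertex with $\Theta(d)$ edges on each of the $L$ levels. A positive answer to the following question would remove this factor and give the conjecture for all partial cubes, by the proof of Theorem~\ref{thm:compression}.

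\begin{question}
Is there a constant $c$ such that every vertex of every partial cube of VC-dimension $d$ is within Hamming distance $cd$ of the coordinatewise majority of three vertices of degree at most $cd$?
\end{question}

\end{document}
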